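\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleright}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Insoluble varieties of groups of exponent four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which laws force a group of exponent four to be soluble. There is a smallest insoluble variety of exponent four, and every non-trivial perfect group of exponent four generates it. A law in $n$ variables which fails in this variety forces derived length at most $\log_2n+O(1)$. We also prove that the free group of exponent four and countable rank satisfies the maximal condition on characteristic subgroups.
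\end{abstract}

\noindent{\em Keywords}: groups of exponent four; varieties of groups; trace identities; noetherian functors.

\smallskip
\noindent{\em MSC 2020}: 20E10, 20F50, 16R30, 18A25.

\section*{Introduction}

The study of groups of exponent four begins with Burnside's problem of 1902. Sanov \cite{San} proved that these groups are locally finite, and Wright \cite{Wr} that those with $n$ generators have class at most $3n-1$. In the 1950s, M.~Hall and G.~Higman asked whether the variety of groups of exponent four is soluble. Razmyslov \cite{Raz} showed in 1978 that it is not. An account of these results is given in \cite[chap.~6]{VL}.

The question of Hall and Higman remains for subvarieties: {\em which further laws force a group of exponent four to be soluble?} By Zorn's lemma, every insoluble variety contains a minimal insoluble one, so the problem is to find the minimal insoluble varieties of exponent four. The closest earlier work is that of Quick. He classified certain insoluble varieties of exponent four \cite{Q1}. He also showed that the $4$-Engel law defines a maximal proper subvariety, which is insoluble without being minimal insoluble \cite{Q2}. To our knowledge, the minimal ones have not been determined. We prove that there is only one.

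\begin{thi}\label{t1}
Let $B$ be the free group of exponent four and countably infinite rank, and $B^2$ the subgroup generated by its squares. The upper central series of $B^2$ stops after finitely many steps, at a verbal subgroup $K$ of $B$. Let $\RR$ be the variety generated by $B/K$.
\begin{enumerate}
\item A variety of exponent four is insoluble if and only if it contains $\RR$.
\item There is a constant $C$ with the following property. If a group $G$ of exponent four satisfies a law in $n$ variables which is not a law of $\RR$, then $G^2$ is nilpotent of class at most $Cn$.
\item Every non-trivial perfect group of exponent four generates $\RR$.
\end{enumerate}
\end{thi}

Thus there is an integer $c$ such that a law $w$ implies solubility exactly when the commutator $(w,z_1^2,\dots,z_c^2)$, with new variables $z_i$, is non-trivial in $B$. This is a condition in a finite group. The second assertion bounds the derived length by $\log_2n+O(1)$, which is best possible up to the additive constant (Remark~\ref{sharp}).

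A related problem is that of finite bases of laws. Varieties without a finite basis exist \cite{Ol}, even in exponent eight \cite{Kl}; see \cite{GK} for a survey. The recent preprint \cite{Sp} proves that every variety of exponent four is finitely based, that is, that $B$ satisfies the maximal condition on fully invariant subgroups. Our second theorem strengthens that result, and its proof does not use it.

\begin{thi}\label{t2}
The group $B$ satisfies the maximal condition on characteristic subgroups. Each characteristic subgroup either lies in $K$ or contains a term of the lower central series of $B^2$.
\end{thi}

The proofs go through the quotient $A$ of the group algebra of a free group over $\mathbb F_2$ by the identity $(g-1)^3=0$. This algebra acts on all elementary abelian normal sections of $B$. In a first step we show that, modulo a torsion ideal, $A$ acts faithfully on a Lie algebra which behaves like a three-dimensional space with its cross product. In a second step we prove two relations among the multilinear forms on this Lie algebra. The first expresses $g\otimes g$ as an affine function of $g$. The second factors the fourth tensor power through the lower ones. Together they imply that a non-zero identity has almost all possible consequences. The last step returns to groups, by studying the normal closure of one additional generator.

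Several of the tools are classical. The connection between cross product identities and insoluble varieties, and the absorption of traces by multilinear expressions, are due to Razmyslov \cite{RazB}. Trace diagrams come from the work of Procesi \cite{Pr} and Razmyslov. The ordering argument of Section~\ref{s1} follows Cohen \cite{Co} and Sam and Snowden \cite{SS}. Alternating sums of injective substitutions, which we use to handle characteristic subgroups, are used for polynomial functors by Djament and Vespa \cite[\S6.1]{DV}.

Section~\ref{s1} introduces a class of functors with good finiteness properties. Section~\ref{s2} constructs the Lie algebra, and Section~\ref{s3} studies its multilinear forms. Section~\ref{s4} draws the consequences for $A$. The two theorems are proved in Section~\ref{s5}.

\paragraph*{Notation and conventions}
Exponent four means exponent dividing four. We put $k=\mathbb F_2$. The group $F$ is free on $x_1,x_2,\dots$, and $F_n$ is generated by $x_1,\dots,x_n$. Their largest quotients of exponent four are $B$ and $B_n$. We write $V=F/F^2$, $\Delta$ for the augmentation ideal of $k[F]$, and $\ii$ for the kernel of $k[F]\to k[V]$. Group commutators $(g,h)=g^{-1}h^{-1}gh$ are left-normed, and square brackets denote ring commutators. The lower and upper central series are denoted by $\gamma_j$ and $\zeta_j$.

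A {\em substitution} is an endomorphism of $F$. It is {\em admissible} if it fixes almost all the $x_i$ and induces an automorphism of $V$. Since each $B_n$ is a finite $2$-group, an admissible substitution induces an automorphism of $B$.

\section{Small functors on free groups}\label{s1}

By a {\em functor} we mean a functor $T$ from finitely generated free groups to $k$-vector spaces. We put $T(F)=\bigcup_nT(F_n)$. Subfunctors of $T$ correspond to subspaces of $T(F)$ stable under all substitutions. The functors $k[F]^{\otimes m}$ are projective generators. The {\em shift} $T^{(r)}$ is the functor $G\mapsto T(G*\langle y_1,\dots,y_r\rangle)$, where the $y_i$ are new free generators.

\begin{defi}
A subspace of $T(F)$ is {\em characteristic} if it is stable under admissible substitutions. The functor $T$ is {\em strongly noetherian} if $T(F)$ satisfies the maximal condition on characteristic subspaces.
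\end{defi}

This property passes to subfunctors, quotients and extensions, and it implies finite generation.

By substitution and linear extension, an element $f\in T(F_m)$ defines a multilinear function of $m$ arguments in $k[F]$, with values in $T(F)$.

\begin{defi}
The functor $T$ is {\em locally small} if, for every such $f$, there is an integer $c$ such that $f$ vanishes whenever one of its arguments lies in $\ii^c$. It is {\em small} if it is also finitely generated.
\end{defi}

\begin{lm}\label{small}
Locally small functors are closed under subfunctors, quotients and extensions. The small functors are the quotients of finite sums of the functors $P_{c,m}=(k[F]/\ii^c)^{\otimes m}$.
\end{lm}

\begin{proof}
For the first assertion only extensions need an argument. Suppose that $T'$ and $T/T'$ are locally small, and let $f\in T(F_m)$. For some $c$, the element
$$f\big((z_1^2-1)\cdots(z_c^2-1)z,\,x_2,\dots,x_m\big),$$
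with new variables $z_i,z$, lies in $T'$. It therefore vanishes for $z\in\ii^{c'}$, for some $c'$. So $f$ vanishes when its first argument lies in $\ii^{c+c'}$.

It remains to see that $P_{c,m}$ is locally small. Let $f$ be a tensor product of words. The ideal $\ii^d$ is spanned by the products $g(h_1-1)\cdots(h_d-1)$ with $h_i\in F^2$. The value of $f$ on this product is the sum of its values on the elements $g\prod_{i\in I}h_i$, for $I\subset\{1,\dots,d\}$. Expand each $h_i^{\pm1}$ as $1+(h_i^{\pm1}-1)$. Only the terms involving every $i$ survive, and they vanish if $d\geq cm$.
\end{proof}

\begin{pr}\label{wqo}
If $T$ is small, then $T^{(r)}$ is strongly noetherian for all $r\geq0$. In particular, subfunctors of small functors are small.
\end{pr}

\begin{proof}
Let $\Omega=\Delta/\ii\Delta$, the free $k[V]$-module on the classes $e_i$ of the $x_i-1$. The Magnus embedding identifies $F^2/(F^2)^2$ with a subfunctor of $\Omega$. Now $\ii/\ii^2$ is a quotient of $k[V]\otimes F^2/(F^2)^2$, and $\ii^j/\ii^{j+1}$ is a quotient of $(\ii/\ii^2)^{\otimes j}$ for $j\geq1$. So it suffices to treat $T=k[V]^{\otimes a}\otimes\Omega^{\otimes d}$. Take first $r=0$.

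The natural basis of $T(F_n)$ is indexed by pairs $(\mathbf i,w)$. Here $\mathbf i\in\{1,\dots,n\}^d$ lists the indices of the $e_i$, and $w$ is a word of length $n$ in the alphabet $k^{a+d}$, which lists the coordinates of $a+d$ elements of $V$. Order the pairs lexicographically, comparing $\mathbf i$ first. The leading pair of a non-zero element is the smallest one occurring in it.

Let $\pi:\{1,\dots,n'\}\to\{1,\dots,n\}$ be a surjection such that $\iota(i)=\min\pi^{-1}(i)$ is increasing. Send $x_i$ to the product, in increasing order, of the $x_j$ with $\pi(j)=i$. This extends to an admissible substitution. It sends $(\mathbf i,w)$ to $(\iota\mathbf i,w\pi)$ plus pairs with larger first entry. The map $(\mathbf i,w)\mapsto(\iota\mathbf i,w\pi)$ is strictly increasing, so it describes the effect on leading pairs.

In any infinite sequence of pairs, some pair is sent to a later one by such a map. Indeed, we may assume that all the words use the same set of letters. Label each position by its letter, by the set of entries of $\mathbf i$ equal to it, and by whether it is the first occurrence of its letter. Higman's lemma \cite{Hi} gives an increasing, label-preserving embedding $\iota$ of one word in a later one. Let $\pi$ be inverse to $\iota$ on its image, and send any other position to the first occurrence of its letter in the earlier word.

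Given a strictly ascending chain of characteristic subspaces $W_j$, choose for each $j$ a pair which leads an element of $W_{j+1}$ but no element of $W_j$. This sequence contradicts the previous two paragraphs. For $r>0$, put the $y_i$ in the first $r$ positions and tag their letters so that each occurs only once. The resulting substitutions fix the $y_i$.
\end{proof}

A functor is of type $FP_n$ if it has a projective resolution which is finitely generated in degrees at most $n$. This property is stable under tensor products. Recall that if $T$ is $FP_n$ and $T'\subset T$ is $FP_{n-1}$, then $T/T'$ is $FP_n$. If $T$ is $FP_{n-1}$ and $T/T'$ is $FP_n$, then $T'$ is $FP_{n-1}$.

\begin{pr}\label{fp2}
Small functors are of type $FP_2$.
\end{pr}

\begin{proof}
By Miller's theorem \cite{Mi}, the derived subgroup of a free group is presented by one generator for each commutator $(g,h)$ and four universal families of relations, each in at most three variables. Inducing the associated partial resolution to $F$ gives a natural exact sequence
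$$(k[F]^{\otimes4})^{\oplus4}\to k[F]^{\otimes3}\to k[F]\to k[F_{ab}]\to0.$$
So $k[F_{ab}]$ is $FP_2$. The bar resolution of the subgroup $2F_{ab}\simeq F_{ab}$ gives a resolution of $k[V]$ by tensor powers of $k[F_{ab}]$. Hence $k[V]$ is $FP_2$, and $\ii$ is finitely presented.

As $\ii$ is a free $k[F]$-module, $\ii^{c+1}=\ii\otimes_{k[F]}\ii^c$ is the cokernel of a natural map $\ii\otimes k[F]\otimes\ii^c\to\ii\otimes\ii^c$. Thus all $\ii^c$ are finitely presented, and all $P_{c,m}$ are $FP_2$. By Lemma~\ref{small} and Proposition~\ref{wqo}, a small functor has a resolution by finite sums of these.
\end{proof}

\section{The algebra of the identity $(g-1)^3=0$}\label{s2}

Let $A$ be the quotient of $k[F]$ by the ideal generated by the elements $(g-1)^3=1+g+g^2+g^3$, for $g\in F$. We also regard $A$ as a functor. The aim of this section is to attach to $A$ a Lie algebra satisfying the cross product identity.

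The map $g\mapsto g^{-1}$ induces an anti-involution $a\mapsto a^*$ of $A$. Put $\sigma(a)=a+a^*$ and $\g=\sigma(A)$. When an element $g\in F$ is fixed we write $X=g-1$, so that
$$\sigma(g)=1+g^2=X^2.$$
The space $\g$ is stable under conjugation. It is a Lie algebra, since $[u,v]=\sigma(uv)$ for $u,v\in\g$. We write $\g',\g'',\g'''$ for its derived algebras. The image of $\ii$ in $A$ is $\fa=\g A=A\g$. The non-unital subalgebra $A_+$ generated by $\g$ is the span of the $h-1$ with $h\in F^2$.

\subsection{First identities}

\begin{lm}\label{basic}
\begin{enumerate}
\item For $g\in F$ and $a\in A$, we have $X^2aX=XaX^2$ and $\sigma(g)a\sigma(g)=0$.
\item The conjugation $g\act a=gag^{-1}$ extends linearly to an action of $A$ on itself, and $u\act a=[u,a]$ for $u\in\g$.
\item Let $x$ be one of the generators. Then $A$ is spanned by the elements $a$, $ax^{\pm1}b$ and $axcx^{-1}b$, where $a,b,c$ are words in the other generators.
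\end{enumerate}
\end{lm}

\begin{proof}
Multiplying $1+h+h^2+h^{-1}=0$, for $h=cg$, by $c^{-1}$ gives
\begin{equation}\label{gcg}
gcg=c^{-1}g^{-1}c^{-1}+g+c^{-1}\qquad(c,g\in F).
\end{equation}
Replace $g$ by $g^i$ and sum over $0\leq i\leq3$. This gives $\sum_ig^icg^i=0$. Let $\ell$ and $r$ be left and right multiplication by $X$, so that $\ell^3=r^3=0$. We have shown that $0=(\ell+r+\ell r)^3=\ell^2r+\ell r^2$. Multiplying by $\ell$ gives $\ell^2r^2=0$, whence the first assertion. We also get $(\ell+r)^3=0$, which is equivalent to $\sum_ig^iag^{-i}=0$. So the action is defined. For $u=\sigma(g)$ we have $g^2\act a=(1+u)a(1+u)=a+[u,a]$.

For the last assertion, filter words by the number of occurrences of $x^{\pm1}$. By (\ref{gcg}), two consecutive occurrences with the same sign can be replaced by at most one. From $x^{-1}=1+x+x^2$ and (\ref{gcg}), the word $x^{-1}cx$ equals $xc^{-1}x^{-1}c^{-1}$ modulo words with at most one occurrence. We can therefore put the positive occurrences first, and then reduce.
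\end{proof}

The first assertion allows us to {\em polarise} identities. In an identity valid for all $g\in F$, replace $g$ by $g(1+u_1)\cdots(1+u_r)$, where $u_i=\sigma(h_i)$. Terms with a repeated $u_i$ vanish. Setting some of the $h_i$ equal to $1$ and summing, we isolate the part which contains each $u_i$ once. That part is multilinear, so it vanishes for all $u_i\in\g$.

Let $u,v,w,p\in\g$. Polarising $X^3=0$ once gives
\begin{equation}\label{E}
XuX=[\sigma(g),u],\qquad\text{that is,}\qquad gug=u+[g^{-1},u].
\end{equation}
Polarise the first form of (\ref{E}) once, to obtain $gvuX+Xugv=[\sigma(gv),u]$. Using (\ref{E}) again, this reads
\begin{equation}\label{E1}
g[u,v]=gvug+uv+[\sigma(g),u]v+[\sigma(gv),u].
\end{equation}
Polarising the same form twice and three times at $g=1$ gives
\begin{gather}
uvw+wvu=[[u,w],v],\label{E2}\\
uvpw+wpuv+uwpv+vpuw+vwpu+upvw=[[[u,w],v],p].\label{E3}
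\end{gather}
Identity (\ref{E2}) says that the sum of the six products of $u,v,w$ is zero.

\begin{lm}\label{dense}
We have $A\g'\subset A_+$, and
$$\fa^2\subset A[A,A]A,\qquad\fa^4\subset A\g',\qquad\fa^{12}\subset A\g'',\qquad\fa^{36}\subset A\g'''.$$
\end{lm}

\begin{proof}
Since $gvug=(g\act v)(g\act u)(1+\sigma(g))$, the first inclusion follows from (\ref{E1}). In a commutative quotient, (\ref{E}) becomes $\sigma(g)u=0$. This gives the second.

Modulo $A\g'$, (\ref{E1}) gives $gc=cg^{-1}$ for $c\in\g^2$. Apply this to $gh$, and then to $h$ and $g$ in turn. We get $ch^{-1}g^{-1}=cg^{-1}h^{-1}$. Thus $\g^2[A,A]\subset A\g'$, and so $\fa^4\subset A\g'$.

To conclude, it suffices to show that $(\fh')^3\subset A\fh''$ for $\fh=\g$ and $\fh=\g'$. Work modulo $A\fh''$, with $u,v\in\fh$ and $w,p\in\fh'$. Put $c=pw=wp$. By (\ref{E2}), $c$ commutes with $u$ and $v$, and $upv=vpu$. Then (\ref{E3}) reduces to $c[u,v]=0$.
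\end{proof}

\begin{defi}
Let $\ft_N=\{f\in A\mid\fa^Nf=f\fa^N=0\}$. The {\em torsion ideal} is $\ft=\bigcup_N\ft_N$. We put $\bar A=A/\ft$, and bars denote images in $\bar A$.
\end{defi}

The ideal $\ft_N$ is stable under $*$. It is stable under substitutions, because membership can be tested on one product $\sigma(z_1)\cdots\sigma(z_N)$ in new variables.

\begin{lm}\label{tf}
The left and right annihilators of $\bar\fa$ in $\bar A$ are zero.
\end{lm}

\begin{proof}
Suppose that $\fa f\subset\ft$. In $\bar A$ we have $\fa f=f^*\fa=0$. Then (\ref{E2}), with $v=\sigma(f)$, gives $[u,w]f^*+f[u,w]=0$. Multiplying on the right by $\g$, we get $f\g'\g=0$ in $\bar A$. By Lemma~\ref{dense}, $f\fa^5\subset\ft$. For new variables $z_i$, the two elements $\sigma(z_1)f$ and $f\sigma(z_1)\cdots\sigma(z_5)$ lie in some $\ft_N$. By substitution, so do $\fa f$ and $f\fa^5$. Hence $f\in\ft_{N+5}$. The other side follows by applying $*$.
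\end{proof}

\subsection{Trace operators}

For $a\in A$, define a linear map $\tau_a:\g\to\g$ by
$$\tau_a(u)=a\act u+a^*u+ua.$$
For rotations of three-dimensional space, this formula gives multiplication by the trace of $a$.

\begin{lm}\label{tau}
\begin{enumerate}
\item If $a\in A$ and $a'\in A_+$, then $\tau_{aa'}=\tau_{a'a}$.
\item If $a\in A\g'$, then $\tau_a$ commutes with the action $\act$, and $\tau_a(u)cv=uc\,\tau_a(v)$ for all $u,v\in\g$ and $c\in A$.
\end{enumerate}
\end{lm}

\begin{proof}
For $v,w\in\g$ we have $\tau_v=0$, and $\tau_{vw}(u)$ is the sum of the six products of $u,v,w$, which is zero. By (\ref{E}),
$$[g^{-1},v]=v+(g\act v)(1+\sigma(g))\in\g+\g^2.$$
So $\tau_{av}=\tau_{va}$, and the first assertion follows.

Let $a\in A\g'$. Then $ag^{-1}\in A_+$, so $\tau_{gag^{-1}}=\tau_a$. This means that $\tau_a$ commutes with $g\act-$. In particular $\tau_a([u,v])=[v,\tau_a(u)]$.

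Next, $gug^{-1}=gug+u\sigma(g)+Xu\sigma(g)$, so (\ref{E}) and Lemma~\ref{basic} give $\tau_X(u)=\sigma(g)uX$. Multiply the sum of the six products of $\sigma(g),u,v$ by $X$ on the right. We obtain
$$\tau_a([u,v])=u\tau_a(v)+v\tau_a(u)$$
for $a=X$. This also holds for $a=1$, hence for all $a$. For $a\in A\g'$, comparing the two expressions for $\tau_a([u,v])$ gives $\tau_a(u)v=u\tau_a(v)$. Finally, replace $v$ by $g\act v$ and multiply by $g$ on the right.
\end{proof}

For $a\in A\g'$, define an endomorphism $t(a)$ of $\bar\fa$ by
$$t(a)\Big(\sum u_ic_i\Big)=\sum\tau_a(u_i)c_i\qquad(u_i\in\g,\ c_i\in A).$$
By Lemma~\ref{tau}, $t(a)(f)\,v=f\,\tau_a(v)$ for all $v\in\g$. By Lemma~\ref{tf}, $t(a)$ is therefore well defined and is a bimodule map. Any two bimodule endomorphisms $t,t'$ of $\bar\fa$ commute, since $tt'(f)f'=t'(f)t(f')=t't(f)f'$.

\begin{defi}
Let $R$ be the commutative unital $k$-algebra generated by the $t(a)$. Let $L$ be the image of $\g'$ in $\bar A$.
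\end{defi}

Since $\tau_a([u,v])=[\tau_a(u),v]$, the space $L$ is a Lie algebra over $R$. The group $F$ acts on it by $R$-linear automorphisms.

\begin{pr}\label{cross}
There is an $F$-invariant symmetric $R$-bilinear form $b:L\times L\to R$ such that $\eps(u,v,w)=b([u,v],w)$ is symmetric and
\begin{equation}\label{cp}
[u,[v,w]]=b(u,v)w+b(u,w)v.
\end{equation}
The ideal $\fd$ of $R$ spanned by the values of $\eps$ has zero annihilator in $R$ and in $L$. The form $b$ is non-degenerate. With sums over the cyclic permutations of $u,v,w$,
\begin{equation}\label{cramer}
\eps(u,v,w)\,p=\sum b(p,[v,w])\,u=\sum b(p,u)\,[v,w].
\end{equation}
\end{pr}

\begin{proof}
Write $u,v\in\g'$ as $u=\sigma(c)$ and $v=\sigma(c')$, with $c,c'\in\g^2$, and put $b(u,v)=t(cv)$. The formula $\tau_X(w)=\sigma(g)wX$ and Lemma~\ref{basic} show that $\tau_{a^*}=\tau_a$. With Lemma~\ref{tau} this gives $\tau_{c\sigma(c')}=\tau_{c'\sigma(c)}$. So $b$ is symmetric and does not depend on the choice of $c$. For $w\in\g$,
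$$\tau_{cv}(w)=c\act[v,w]+vc^*w+wcv$$
is obtained from $v$ by left and right multiplications. Hence $b$ is defined on $L$ and is $R$-bilinear. Adding to this formula the one with $v$ and $w$ exchanged gives $vuw+wuv$. By (\ref{E2}), this proves (\ref{cp}). The invariance of $b$, and the cyclic symmetry of $\eps(u,v,w)=t(uvw)$, follow from Lemma~\ref{tau}.

Expanding $[[u,v],[w,p]]$ by (\ref{cp}) in the two possible ways gives the first equality of (\ref{cramer}). It also shows that the image of $\g'''$ lies in $\fd L$, so that $\bar\fa^{36}\subset\fd\bar\fa$. If $f\in\bar\fa$ and $\fd f=0$, then $f\bar\fa^{36}=0$, and so $f=0$. This proves the assertion on annihilators. Non-degeneracy now follows from the first equality of (\ref{cramer}). The second is its transpose.
\end{proof}

Let $\rho:A\to\mathrm{End}_R(L)$ be given by the action $\act$, and let $J$ be its kernel.

\begin{pr}\label{Jt}
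We have $J\subset\ft$.
\end{pr}

\begin{proof}
As $\rho(a^*)$ is the adjoint of $\rho(a)$, the ideal $J$ is stable under $*$. Let $a\in J$, and work in $\bar A$. The element $v=\sigma(a)$ commutes with $L$. By (\ref{E2}), $v[u,w]=0$ for $u,w\in L$. So $v=0$, by Lemmas~\ref{dense} and~\ref{tf}.

Thus every element of $\bar J$ is fixed by $*$. In particular $ag=g^{-1}a$ for $a\in\bar J$. Then $agh=g^{-1}h^{-1}a=ahg$. Hence $\bar J[\bar A,\bar A]=0$, and the same two lemmas give $\bar J=0$.
\end{proof}

\section{Multilinear forms on $L$}\label{s3}

The ring $R$ is far from reduced and $L$ need not have a basis. We begin by checking that (\ref{cramer}) is enough for the usual tensor calculus.

\subsection{Contractions and diagrams}

Let $Q$ be the maximal ring of quotients of $R$. Since $\fd$ has zero annihilator, every $R$-linear map $\fd\to Q$ is multiplication by a unique element of $Q$ \cite[chap.~IX]{St}. A {\em form with $m$ legs} is an $R$-multilinear map $L^m\to Q$.

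To a triple $(u,v,w)$ attach $\eps=\eps(u,v,w)$ and the cyclic sum $\theta=\sum u\otimes[v,w]\in L\otimes_RL$. Let $\eps',\theta'$ come from a second triple. Expanding the first factor of $\eps'\theta$ by either formula in (\ref{cramer}), we see that $\eps'\theta$ equals both $\eps\theta'$ and its image under the exchange of the two factors. So, for any form $f$ with at least two legs, there is a unique form $c(f)$ such that
$$\eps\,c(f)=f(\theta,-)\quad\text{for all triples.}$$
We call it the {\em contraction} of the two legs. It does not depend on their order, and contractions of disjoint pairs of legs commute. Contracting a leg with $b(p,-)$ evaluates that leg at $p$.

We view a form with $m+m'$ legs as a morphism from $m$ to $m'$ strands, and compose morphisms by contraction. An endomorphism $a$ of $L$ is identified with $b(a-,-)$, and $\tr(a)$ is its contraction. Thus $\tr(\id)=1$ and
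\begin{equation}\label{trace}
\tr(a)\,\eps(u,v,w)=\eps(au,v,w)+\eps(u,av,w)+\eps(u,v,aw).
\end{equation}
Write $\hat u=[u,-]$, and let $p\otimes q$ denote the endomorphism $b(q,-)p$. By (\ref{cp}),
\begin{equation}\label{rank1}
\hat u\hat v=v\otimes u+b(u,v)\id,\qquad
\eps(u,v,w)\id=\hat u\hat v\hat w+\widehat{[u,w]}\,\hat v+b(u,v)\hat w.
\end{equation}
The Jacobi identity gives $\tr(\hat u)=0$. It follows from (\ref{rank1}) that $\tr(\hat u\hat v)=0$ and $\tr(\hat u\hat v\hat w)=\eps(u,v,w)$. From (\ref{cp}) and (\ref{cramer}) we get the Gram identities
\begin{equation}\label{gram}
\begin{gathered}
b([u_1,u_2],[v_1,v_2])=\det\big(b(u_i,v_j)\big)_{i,j\leq2},\\
\eps(u_1,u_2,u_3)\,\eps(v_1,v_2,v_3)=\det\big(b(u_i,v_j)\big)_{i,j\leq3},\qquad
\det\big(b(u_i,v_j)\big)_{i,j\leq4}=0.
\end{gathered}
\end{equation}
Each of the last two follows from the preceding one by expansion along a row.

A form is {\em constant} if it is a $k$-linear combination of products of copies of $b$ and $\eps$. By (\ref{gram}), at most one factor $\eps$ is needed in each product, and none if the number of legs is even. Constant forms are closed under contraction. For each number of legs they form a finite-dimensional space.

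\begin{defi}
Let $m$ be even. A {\em diagram with $m$ legs} is a perfect matching of $m$ points together with finitely many loops. Each strand and each loop is oriented and labelled by an element of $F$. Reversing an orientation inverts the label, and labels of loops are taken up to conjugacy. The {\em value} of the diagram is the product of the forms $\rho(g)$ over its strands and of the scalars $\tr\rho(g)$ over its loops. We write $D(m)$ for the vector space with the diagrams as basis, and $S(m)$ for the span of their values.
\end{defi}

Joining two legs of a diagram corresponds to contraction. The spaces $D(m)$ are functors, and the $S(m)$ are quotient functors. To see this, take an element of $D(m)$. Multiply its value by enough factors $\eps(u,v,w)$ to remove the traces by (\ref{trace}), evaluate it on $L^m$, and apply the resulting element of $R$ to an element of $\g$. The result lifts to $A$ by a formula in the operators $\tau$, which commutes with substitutions. The value is zero exactly when all these lifts lie in $\ft$. It suffices to test this with all the auxiliary elements of the form $[\sigma(z),\sigma(z')]$ or $\sigma(z)$, in distinct new variables. So the condition is preserved by substitutions.

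\begin{lm}\label{cond}
\begin{enumerate}
\item The space $\fd$ is an ideal and a subfunctor of $S(0)$, and $\rho(\fa^{36})\subset\fd\rho(A)$.
\item The space $\rho(A\g')$ contains $\fd S(2)$ and $\fd\,(p\otimes q)$, for all $p,q\in L$.
\item For $t\geq1$, every element of $\fd^{2t}S(2t)$ is a sum of tensor products of $t$ elements of $\rho(A\g')$.
\item The functors $S(m)/\fd^NS(m)$ are small.
\end{enumerate}
\end{lm}

\begin{proof}
The first assertion follows from $\eps(u,v,w)=\tr(\hat u\hat v\hat w)$, from (\ref{trace}), and from Lemma~\ref{dense}, since $\g'''$ maps into $\fd L$. The second follows from (\ref{rank1}) and $S(2)=S(0)\rho(A)$.

By (\ref{cramer}), an element of $\fd\rho(g)$ is a sum of forms $p\otimes q$. So an element of $\fd^tS(2t)$ is a sum of products of $2t$ linear forms $b(p,-)$. Group these in pairs and apply the second assertion to obtain the third.

Close up the last identity of (\ref{gram}) with four labelled strands. This gives a relation
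\begin{equation}\label{frob}
\prod_{i=1}^4\tr\rho(g_i)=\text{a sum of products of at most three traces}.
\end{equation}
So $S(m)$ is spanned by the values of diagrams with at most three loops, and these have finitely many shapes. If one label is replaced by an element of $\ii^{36N}$, the value lies in $\fd^NS(m)$. We conclude by Lemma~\ref{small}.
\end{proof}

\subsection{Two reduction relations}

From now on we often omit $\rho$ from the notation.

\begin{pr}\label{R2}
There is a constant form $\Lambda$, from two strands to four, such that $X\otimes X=\Lambda(X)$ for all $g\in F$. Explicitly, for $p,q\in L$,
\begin{equation}\label{lin}
b(p,Xq)\,X=\tr(X\hat p)\,\hat q+\tr(X\hat q)\,\hat p+\tr(X)\,\hat q\hat p.
\end{equation}
Moreover $X^{\otimes4}=0$.
\end{pr}

\begin{proof}
By the invariance of $\eps$ and (\ref{trace}),
\begin{align*}
\eps(Xu,Xv,w)&=\eps(u,v,\sigma(g)w)+\tr(X)\,\eps(u,v,w),\\
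\eps(Xu,Xv,Xw)&=(\tr g+\tr g^{-1})\,\eps(u,v,w)=0.
\end{align*}
Replace $w$ by $Xw$ in the first line. Since $\sigma(g)X=0$ and $\fd L\subset[L,L]$, we get $\tr(X)X=0$.

For $u=\sigma(h)$ we have $uAu=0$. By Lemma~\ref{cond}.2, the tensor square of $\rho(u)$ is therefore zero. So identities between forms can be polarised, exactly as in $A$. Polarising $\tr(X)X=0$ once and twice gives
\begin{gather*}
\tr(X\hat p)X=\tr(X)\hat p,\\
\tr(X\hat p\hat q)X+\tr(X\hat p)g\hat q+\tr(X\hat q)g\hat p+\tr(X)\hat p\hat q=0.
\end{gather*}
Write $g=1+X$ in the second equation and use the first. As $\tr(X\hat p\hat q)=b(p,Xq)+b(p,q)\tr(X)$, we obtain (\ref{lin}).

Take traces in $\tr(X)X=0$, in the first equation, and in its product with $\hat q$. This shows that the product of any two of the scalars $\tr(X)$, $\tr(X\hat p)$, $\tr(X\hat q)$ is zero. Hence $\Lambda(X)\otimes\Lambda(X)=0$.
\end{proof}

\begin{pr}\label{R1}
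The identity of $m$ strands is a sum of composites $\beta\alpha$ of constant forms, each passing through at most three strands. If $m$ is even, it is also such a sum with each term passing through $0$, $2$, $4$ or $6$ strands.
\end{pr}

\begin{proof}
For the first assertion it suffices, by induction, to take $m=4$. Call a morphism from four strands to four {\em reducible} if it is a sum of the required kind. By the first identity of (\ref{gram}), every permutation of the strands is congruent to the identity modulo reducible morphisms.

Polarise (\ref{lin}) at $g=1$ along $u,v,w\in L$, and apply $b(r,-\,s)$. The left side becomes
$$\eps(p,u,q)\,b(r,\hat v\hat ws)+\eps(r,u,s)\big(b(v,q)b(w,p)+b(v,w)b(p,q)\big)$$
plus two similar expressions, in which $v$ or $w$ is singled out in place of $u$. The right side becomes
$$\tr(\hat u\hat v\hat w\hat p)\,\eps(r,q,s)+\tr(\hat u\hat v\hat w\hat q)\,\eps(r,p,s)+\eps(u,v,w)\,b(r,\hat q\hat ps).$$
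By (\ref{rank1}), the two traces are sums of products of two factors $b$.

Put $s=[e,e']$, and read the equation as one between morphisms from $(u,v,w,e)$ to $(p,q,r,e')$. A term is reducible if one of its factors $b$ or $\eps$ contains two of $u,v,w$, or two of $p,q,r$. The only other terms are $\eps(r,u,s)b(v,q)b(w,p)$ and its two analogues. Since
$$\eps(r,u,[e,e'])=b(e,r)b(u,e')+b(u,e)b(r,e'),$$
each of these three is a permutation plus a reducible morphism. So $3\,\id=\id$ is reducible.

Now let $m$ be even, and suppose that $\beta\alpha$ passes through $j=1$ or $3$ strands. We may assume that $\alpha$ and $\beta$ each contain exactly one factor $\eps$. The second identity of (\ref{gram}) replaces these two factors by three strands. So $\beta\alpha$ passes through $j+3$ strands.
\end{proof}

\subsection{Finiteness properties}

Let $f\in D(m)$ have its labels in $F_n$, and put $X_i=x_i-1$. Cut each label into letters, write $x_i=1+X_i$, and use Proposition~\ref{R2} to remove repetitions. Together with $\tr(\id)=1$, this gives an expansion
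\begin{equation}\label{exp}
f=\sum_{I\subset\{1,\dots,n\}}\varphi_I(X_I),\qquad X_I=\bigotimes_{i\in I}X_i,
\end{equation}
where $\varphi_I$ is a combination of unlabelled matchings, from $2|I|$ strands to $m$.

\begin{lm}\label{diff}
Let $s$ be a sum of tensor products of $|I|$ elements of $\rho(A\g')$. Then
$$\sum_{I'\supset I}\varphi_{I'}(s\otimes X_{I'\setminus I})$$
is a sum of values of elements $f(x_1h_1,\dots,x_nh_n)$ with $h_i\in F^2$.
\end{lm}

\begin{proof}
Choose $h_i\in F^2$ for $i\in I$. For each subset of $I$, replace $x_i$ by $x_ih_i$ at the indices of that subset, and add the results. This gives the displayed expression for $s=\bigotimes_{i\in I}x_i(h_i-1)$. The elements $x_i(h_i-1)$ span $x_iA_+$, which contains $A\g'$.
\end{proof}

\begin{pr}\label{ideal}
Let $f\in A(F_n)$ with $\rho(f)\neq0$. The image under $\rho$ of the ideal generated by the $f(x_1h_1,\dots,x_nh_n)$, for $h_i\in F^2$, contains $\fd^{3n+6}\id$.
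\end{pr}

\begin{proof}
Expand $f$ as in (\ref{exp}), with $m=2$. Choose $I$ maximal such that the form $\varphi=\varphi_I$ is non-zero, and put $t=|I|$. The values of $\varphi$ on $L^{2t+2}$ span an ideal $\mathfrak v$ of $R$.

Apply Lemma~\ref{diff} with each factor of $s$ in some $\fd\,(p\otimes q)$. Multiply the result on both sides by elements of the same kind. This shows that the image contains $\fd^{t+2}\mathfrak v\,(p\otimes q)$ for all $p,q$. By (\ref{cramer}) it contains $\fd^{t+3}\mathfrak v\,\id$.

Regard $\varphi$ as a morphism from $0$ to $2t+2$ strands. By Proposition~\ref{R1}, there is a constant form $\alpha$ such that $\alpha\varphi$ is non-zero and has at most three legs. Being constant, $\alpha\varphi$ is $1$, $b$ or $\eps$, so its values generate an ideal containing $\fd$. It is obtained from $\alpha\otimes\varphi$ by $2t+2$ contractions, so $\fd^{2t+2}$ multiplies its values into $\mathfrak v$. Hence $\fd^{2t+3}\subset\mathfrak v$.
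\end{proof}

\begin{pr}\label{Snoeth}
The functors $S(m)$ and their shifts are strongly noetherian.
\end{pr}

\begin{proof}
Let $W\subset S(m)$ be characteristic. For even $j$, let $\Phi_j(W)$ be the space of constant forms $\varphi$ from $j$ to $m$ strands such that $\fd^N\varphi(S(j))\subset W$ for some $N$. These spaces are stable under precomposition by constant forms.

Let $f\in W$ be expanded as in (\ref{exp}). We claim that $\varphi_I\in\Phi_{2|I|}(W)$ for $I\neq\emptyset$, and argue by descending induction on $I$. By Lemma~\ref{cond}.3, Lemma~\ref{diff} applies to all $s\in\fd^NS(2|I|)$ for $N$ large. Its substitutions are admissible, so the sum it describes lies in $W$. By induction the terms with $I'\neq I$ lie in $W$ for $N$ large. The claim follows.

By Proposition~\ref{R1}, $W$ is therefore contained in $S_0+Y$, where $S_0$ is the space of constant forms and
$$Y=\sum_{j=0,2,4,6}\ \sum_{\varphi\in\Phi_j(W)}\varphi(S(j)).$$
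This sum is finite, so $\fd^NY\subset W$ for some $N$.

Along an ascending chain, the four finite-dimensional spaces $\Phi_j(W)$ stabilise. From then on, the chain lies between $\fd^NY$ and $S_0+Y$, for fixed $Y$ and $N$. The quotient of these two functors is small by Lemma~\ref{cond}.4. So the chain stops, by Proposition~\ref{wqo}.

Finally, Proposition~\ref{R2} lets us assume that each $y_i-1$ occurs at most once in a diagram. Thus $S(m)^{(r)}$ is a quotient of the sum of the $S(m+2|I|)$ for $I\subset\{1,\dots,r\}$.
\end{proof}

\begin{pr}\label{Sfp}
The functor $S(2)$ is finitely presented.
\end{pr}

\begin{proof}
We first show that all relations between values of diagrams follow, by juxtaposition and joining of legs, from these: $\tr(\id)=1$, the relations $X\otimes X=\Lambda(X)$, and the finitely many relations between unlabelled matchings with at most $16$ legs.

The first two give (\ref{exp}). If $f$ has value zero, then so has every $\varphi_I$. Otherwise, Lemma~\ref{diff} for a maximal $I$ with non-zero value, with the factors of $s$ in spaces $\fd\,(p\otimes q)$, gives a contradiction. Our list contains the second assertion of Proposition~\ref{R1} for eight strands, and this implies it for every even number of strands. So $\varphi_I$ is congruent to a sum $\sum\beta(\alpha\varphi_I)$, where each $\alpha\varphi_I$ is a relation with at most six legs. This proves our statement.

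Let $O_t\subset D(0)$ and $D_t\subset D(2)$ be spanned by the diagrams with at most $t$ loops. These functors are finitely presented. By the above, the kernel of $D(2)\to S(2)$ is $D(0)E$, where $E$ is a finitely generated subfunctor of some $D_e$. Let $\Gamma\subset O_4$ be spanned by the relations (\ref{frob}). Then $S(2)$ is the colimit of the finitely presented functors
$$\Sigma_t=D_t/(\Gamma D_{t-4}+O_{t-e}E).$$
It suffices to show that $\Sigma_t\to\Sigma_{t+1}$ is bijective for $t\geq e+11$.

Given a diagram with $t+1$ loops, choose four of them and apply (\ref{frob}), to get an element of $\Sigma_t$. Two disjoint choices give the same element, since both agree with the result of making the two reductions. Any two choices are disjoint from a third. We thus get a well-defined map $D_{t+1}\to\Sigma_t$, which extends the projection of $D_t$ and kills $\Gamma D_{t-3}$. It also kills $O_{t+1-e}E$, which is contained in $\Gamma D_{t-3}+O_{t-e}E$. It therefore induces the required inverse.
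\end{proof}

\section{Finiteness properties of $A$}\label{s4}

We now transfer these results from $\rho(A)$ to $A$. The point is to control the kernel $J$.

\begin{pr}\label{Jfg}
The functor $J$ is finitely generated. There is an integer $N\geq1$ such that $\fa^NJ=J\fa^N=0$.
\end{pr}

\begin{proof}
By Lemma~\ref{cond}, $S(2)/\rho(A)$ is small, hence $FP_2$ by Proposition~\ref{fp2}. By Proposition~\ref{Sfp}, $\rho(A)$ is then finitely presented. As $A$ is finitely generated, so is $J$. By Proposition~\ref{Jt}, its generators lie in some $\ft_N$, which is a subfunctor.
\end{proof}

We fix this integer $N$ for the rest of the article.

\begin{lm}\label{van}
Let $T'\subset T$ be subfunctors of $A^{(r)}$ such that $T\fa^j\subset T'$ for some $j$, where $\fa$ is the ideal of the unshifted algebra $A$. Then $T/T'$ is locally small.
\end{lm}

\begin{proof}
Let $\mathcal C$ be the set of $\xi\in\fa$ such that $\rho(\xi)\in\fd\,\id$. By Lemma~\ref{cond}, $\fa^{36}\subset\mathcal CA+J$. Hence
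\begin{equation}\label{deep}
\fa^{36j+3N}\subset\mathcal C^j\fa^{3N}.
\end{equation}
For $\xi\in\mathcal C$, $c\in A$ and $a\in\fa$, the three elements
$$[\xi,c],\qquad\xi+\xi^*,\qquad(\xi a)\act c+\xi\,(a\act c)$$
lie in $J$. For the last one, Proposition~\ref{R2} shows that, for $a$ in the augmentation ideal, $\rho(a\act c)$ is a contraction of $\rho(a)\otimes\rho(c)$ with a fixed constant form. It is thus $R$-linear in $\rho(a)$.

It follows that $\xi$ commutes with $\fa^{2N}$. Let $a\in\fa^{3N}$. Then
$$c(\xi a)c'=cac'\xi,\qquad c(\xi a)^*c'=ca^*c'\xi,\qquad(\xi a)\act c=(a\act c)\,\xi.$$
Only the third equality needs comment. Write $a=a_1a_2$, with $a_1\in\fa^{2N}$ and $a_2\in\fa^N$, and put $v=a_2\act c\in\fa^N$. Then $(\xi a)\act c=a_1\act(\xi v+\eta)$ with $\eta\in J$. Since $\g$ acts by commutators, $a_1\act\eta\in\fa^NJ+J\fa^N=0$. Also $g\act(\xi v)=(g\act\xi)(g\act v)=\xi\,(g\act v)$ for $g\in F$. So we obtain $\xi\,(a\act c)$, and $a\act c\in\fa^{3N}$ commutes with $\xi$.

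These equalities hold for $c,c'\in A^{(r)}$ as well, since $F*\langle y_1,\dots,y_r\rangle\simeq F$. Let $f\in T(F_m)$, and regard it as a function of one argument, the others being fixed. By Lemma~\ref{basic}.3 this function factors through $A$. On $\fa$ it is a sum of maps $a\mapsto cac'$, $a\mapsto ca^*c'$ and $a\mapsto c(a\act c'')c'$. Hence $f(\xi a)=f(a)\xi$ for $a\in\fa^{3N}$. By (\ref{deep}), $f(\ii^{36j+3N})\subset T\fa^j\subset T'$.
\end{proof}

\begin{thm}\label{Anoeth}
The functor $A$ and all its shifts are strongly noetherian.
\end{thm}

\begin{proof}
The functor $J$ is small, by Proposition~\ref{Jfg} and Lemma~\ref{van}, and $A/J$ is a subfunctor of $S(2)$. Apply Propositions~\ref{wqo} and~\ref{Snoeth}.
\end{proof}

In particular, every variety of group representations over $\mathbb F_2$ satisfying $(g-1)^3=0$ is finitely based.

\section{Classification of the laws which imply solubility}\label{s5}

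Let $K$ be the kernel of the action of $B$ on $L$. It is a verbal subgroup, because $J$ is a subfunctor. We show that it is the subgroup described in Theorem~\ref{t1}, and then prove the two theorems.

\subsection{The smallest insoluble variety}

Let $G$ be a quotient of $B$, and $E$ an elementary abelian normal section of $G$. Expanding $(ge)^4=1$ shows that conjugation makes $E$ a right $A$-module.

\begin{lm}\label{nilp}
Let $G$ be a finite group of exponent four and $H$ a normal subgroup. Suppose that $(E,H,\dots,H)=1$, with $d$ copies of $H$, for every elementary abelian normal section $E$ of $G$. Then $H$ has class at most $4d$.
\end{lm}

\begin{proof}
The abelian section $\gamma_s(H)/\gamma_{2s}(H)$ is an extension of two elementary abelian ones. So $\gamma_{s+2d}(H)\subset\gamma_{2s}(H)$. For $s=2d+1$ this gives $\gamma_{4d+1}(H)=\gamma_{4d+2}(H)$, and $H$ is nilpotent.
\end{proof}

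\begin{pr}\label{dich}
There is a constant $C$ such that every characteristic subgroup $W$ of $B$ containing an element of $B_n\setminus K$ contains $\gamma_{Cn+1}(B^2)$.
\end{pr}

\begin{proof}
Let $w$ be such an element. All the $w(x_1h_1,\dots,x_nh_n)$ with $h_i\in F^2$ lie in $W$. Let $\mathfrak w$ be the ideal of $A$ generated by these elements minus $1$. By Proposition~\ref{ideal} and Lemma~\ref{cond}, $\fa^{36(3n+6)}\subset\mathfrak w+J$. So $\fa^d\subset\mathfrak w$, where $d=36(3n+6)+N$.

For $m\geq n$, the retraction $F\to F_m$ sends the generators of $\mathfrak w$ to generators of the same form. So Lemma~\ref{nilp} applies to $G=B_m/(W\cap B_m)$ and $H=G^2$. Hence $\gamma_{4d+1}(B_m^2)\subset W$ for all $m\geq n$.
\end{proof}

We use the following theorem of Quick \cite{Q2}: {\em the $4$-Engel groups of exponent four form a maximal proper subvariety of the variety of groups of exponent four.}

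\begin{lm}\label{squares}
In $B/\zeta_1(B)$, the normal closure of any square is elementary abelian.
\end{lm}

\begin{proof}
By Quick's theorem, the verbal subgroup $E$ defined by $(x,z,z,z,z)$ is a minimal verbal subgroup of $B$. The subgroup $(E,B)$ is verbal, and it is proper in $E$ since $B_2$ is nilpotent. So $E$ is central.

The collection formula for $(xz)^4$ gives $(x,z)^2\in\gamma_4(\langle x,z\rangle)$. Hence, for $u\in\gamma_j(B_2)$ and $z\in B_2$,
$$(u,z^2)=(u,z)^2(u,z,z)\equiv(u,z,z)\pmod{\gamma_{j+3}(B_2)}.$$
By Wright's bound $\gamma_6(B_2)=1$, so $(x,z^2,z^2)=(x,z,z,z,z)$ is a law. Thus, modulo $E$, every square commutes with its conjugates.
\end{proof}

\begin{pr}\label{hyper}
We have $K=\zeta_j(B^2)$ for all $j\geq N+2$, and $B/K$ is insoluble.
\end{pr}

\begin{proof}
If $w\in K$, then $(w-1)\fa^N=0$. By Lemma~\ref{squares}, $(s,w,s_1,\dots,s_N)$ is central in $B$ for all squares $s,s_1,\dots,s_N$. Hence $(B^2,K)\subset\zeta_{N+1}(B^2)$.

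By Razmyslov's theorem \cite{Raz}, $B$ is insoluble. So $K\neq B$, and the proper verbal subgroup $K$ lies in $B^2$. Therefore $K\subset\zeta_{N+2}(B^2)$. In particular $K$ is nilpotent, and $B/K$ is insoluble. Each $\zeta_j(B^2)$ is characteristic and nilpotent. If it were not contained in $K$, Proposition~\ref{dich} would make $B$ soluble.
\end{proof}

\subsection{Characteristic subgroups and perfect groups}

Add a free generator $y$ to $B$, and let $H$ be its normal closure in the resulting free group of exponent four. The group $F$ acts on $H$ by conjugation, and substitutions act on $H$, fixing $y$.

\begin{pr}\label{layers}
The group $H$ has a finite series, invariant under both actions, whose factors are subquotients of shifts of $A$. These identifications respect substitutions and turn conjugation by $F$ into right multiplication.
\end{pr}

\begin{proof}
Let $\mathfrak y$ be the ideal of $A^{(1)}\simeq A$ generated by $y-1$. We have $\mathfrak y^2\subset\fa$, and $\mathfrak y^4\subset J$ by Proposition~\ref{R2}. So $\mathfrak y^{2N+4}=0$. Lemma~\ref{nilp}, applied in each finite rank, shows that $H$ is nilpotent.

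Put $H_r=\gamma_r(H)/\gamma_{r+1}(H)$. Since $2H_r$ is a quotient of $H_r/2H_r$, it suffices to treat the latter. Let $U\subset A^{(r)}$ be spanned by the products on the left below, with $g_i\in F$. We show that
$$g_0(y_1^{g_1}-1)\cdots(y_r^{g_r}-1)\longmapsto(y^{g_0},y^{g_1},\dots,y^{g_r})$$
defines a map $U\to H_{r+1}/2H_{r+1}$. It is then onto and respects both actions.

Add free generators $y_0,\dots,y_r$ to $B$, and let $M$ be the normal closure of $y_0$. Suppose that a sum of the products above is zero in $U$. Let it act on $y_0\in M/M^2$. We find that the corresponding product $\pi$ of commutators $(y_0^{g_0},\dots,y_r^{g_r})$ lies in $M^2$.

We now use Higman's deletion argument \cite[chap.~3]{Ne}. Let $\mathcal K_j$ be the set of iterated commutators in the elements $y_i^g$ $(g\in F)$, of weight at least one, which involve each of $y_0,\dots,y_j$. Let $M_j$ be generated by the squares of the elements of $\mathcal K_j$, and by the elements of $\mathcal K_j$ which involve $y_0$ at least twice. The formula $c^z=c\,(c,z)$ shows that $M_j$ is normal. Also $M_0=M^2$.

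The retraction $y_j\mapsto1$ fixes the generators of $M_{j-1}$ which do not involve $y_j$. It kills the others, and these lie in $M_j$. So it is the identity on $M_{j-1}$ modulo $M_j$. Since it kills $\pi$, induction gives $\pi\in M_r$. Sending every $y_i$ to $y$ maps $M_r$ into $\gamma_{r+1}(H)^2\gamma_{r+2}(H)$, as required.
\end{proof}

\begin{pr}\label{Ksmall}
The group $K$ has a finite series of verbal subgroups of $B$ whose factors are small functors.
\end{pr}

\begin{proof}
We first obtain the maximal condition on verbal subgroups, which is the theorem of \cite{Sp}. Let $W\subsetneq W'$ be verbal. Choose $w\in W'\setminus W$ with the least number of variables, and rename one of them $y$. Then $w\cdot w|_{y=1}^{-1}$ lies in $W'\cap H$ but not in $W$. So a strictly ascending chain of verbal subgroups gives one of subgroups of $H$ stable under substitutions. It is finite, by Proposition~\ref{layers} and Theorem~\ref{Anoeth}.

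The subgroups $\zeta_j(B^2)$ are verbal, since membership can be tested on squares of new variables. Refine this series by taking squares in each factor. We get a finite verbal series of $K$ whose factors $T$ are elementary abelian and centralised by $B^2$. Each $T$ is a finitely generated functor, by the first paragraph.

Let $\delta T$ be the kernel of the map $T^{(1)}\to T$ given by $y\mapsto1$. It is a section of $H$. So it has a finite filtration by subquotients of shifts of $A$ which are annihilated by $\fa$. By Lemmas~\ref{van} and~\ref{small}, $\delta T$ is locally small. For $f\in T(F_m)$, the element $f(x_1y,x_2,\dots)-f(x_1,x_2,\dots)$ lies in $\delta T$, so it vanishes for $x_1\in\ii^c$, for some $c$. Then $f$ vanishes for $x_1\in\ii^c\Delta$, which contains $\ii^{c+1}$. The same applies to the other variables, so $T$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
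Proposition~\ref{hyper} identifies $K$ and shows that $\RR$ is insoluble. Since $K$ is verbal, a word is a law of $\RR$ exactly when its image lies in $K$. So Proposition~\ref{dich} gives the second assertion, and the first follows.

Let $P\neq1$ be a perfect group of exponent four. It is insoluble, so its variety contains $\RR$. We show that the elements of $K$ are laws of $P$, by going up the series $(K_i)$ of Proposition~\ref{Ksmall}. Suppose that those of $K_{i-1}$ are, and let $w\in K_i$. The values of $w$ in $P$ generate an elementary abelian group. Since $K_i/K_{i-1}$ is small and $P=P^2$, the multilinear extension of $w$ to $k[P]$ vanishes when one argument lies in a suitable power of the augmentation ideal. This ideal equals its square, as $P$ is perfect. So $w$ is constant on $P$, and is a law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The second assertion is Proposition~\ref{dich}. So an ascending chain of characteristic subgroups either lies in $K$, or eventually contains a fixed $\gamma_c(B^2)$. The group $K$ has a finite verbal series with small factors. So has $B/\gamma_c(B^2)$: its factors may be taken to be $V$ and quotients of tensor powers of $F^2/(F^2)^2$, and both $V$ and $F^2/(F^2)^2$ are subquotients of $k[F]/\ii^2$. A characteristic subgroup induces a characteristic subspace in each factor. By Proposition~\ref{wqo}, the chain stops.
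\end{proof}

\begin{rem}\label{sharp}
The bound in Theorem~\ref{t1} has the right order. The derived word in $2^d$ variables is non-trivial in $B_{2^d}$, by Razmyslov's theorem. By Wright's bound, this group satisfies the law $(x_1,\dots,x_n)=1$ with $n=3\cdot2^d$. Its derived length exceeds $\log_2(n/3)$.

The third assertion is not vacuous either. The direct limit of $B$ along the endomorphism $x_i\mapsto(x_{2i-1},x_{2i})$ is perfect, and the image of $x_1$ in it is non-trivial.
\end{rem}

\begin{rem}
By Theorem~\ref{t1}, the insoluble varieties of exponent four correspond bijectively to the verbal subgroups of $B$ contained in the nilpotent group $K$. We have not listed these subgroups, nor computed the constants $N$ and $C$.
\end{rem}

\end{document}
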